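\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\Wu}{\overline{W}}
\newcommand{\Wl}{\underline{W}}

\begin{document}
\title{\bf Gamma or Normal: Classification of Condensation Waves in Reinforced Branching Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all possible limit shapes of the condensate in reinforced branching processes, a class that contains the Bianconi--Barab\'asi tree. For an arbitrary bounded fitness law, the shape is either gamma or normal. It is gamma if and only if the fitness law is regularly varying at its upper endpoint, and it is normal for smooth stretched exponential tails of every index. For these processes, this identifies the exact range of validity of the gamma universality conjectured by Dereich and M\"orters. It also settles the condensation wave conjecture of Dereich, Mailler and M\"orters.

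\medskip
\textit{MSC2020 subject classifications.} Primary 60J80, 05C80; secondary 26A12, 60G55.
\end{abstract}

\section{Introduction}

A \textit{reinforced branching process} is a population of immortal individuals, divided into families. Its parameters are two numbers $\beta,\gamma\in(0,1]$ with $\beta+\gamma\geq1$ and a law $\mu$ on $(0,1)$ with essential supremum $1$. The members of a family share a fitness, which is drawn from $\mu$ when the family is founded. The population starts from one individual, and an individual of fitness $x$ triggers birth events at rate $x$. An event adds a member to the parent's family with probability $\gamma$ and founds a new family with probability $\beta$; both happen with probability $\beta+\gamma-1$. For $\beta=\gamma=1$ the family sizes are the degrees in the preferential attachment tree of Bianconi and Barab\'asi \cite{BB}. For $\gamma=1-\beta$ one obtains a stochastic version of Kingman's model of selection and mutation \cite{Ki}.

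The process is in the \textit{condensation phase} if
\begin{equation}\label{cond}
m:=\frac{\beta}{\gamma}\int\frac{x}{1-x}\,\mu(dx)<1 .
\end{equation}
In this phase a fraction $\omega:=\gamma(1-m)/(\beta+\gamma)$ of the population drifts towards the maximal fitness. Borgs et al.\ \cite{BCDR} proved the phase transition for the network model and asked how the links are distributed among the highest fitnesses at a given large time. This distribution is called the \textit{condensation wave}.

Dereich and M\"orters \cite{DM} found a gamma-shaped wave in Kingman's deterministic model with polynomial tails. They conjectured that this shape is universal in a large class of selection--mutation models with bounded state space. Gamma waves were subsequently found in other deterministic models \cite{BDM}, and in a network whose normalization is a prescribed deterministic sequence \cite{De}. For unbounded fitness, Park and Krug \cite{PK} observed a Gaussian travelling wave.

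Less is known about reinforced branching processes, because the classical limit theory \cite{Ne} needs a Malthusian parameter and none exists under \eqref{cond}. Assuming that $\mu((1-\eps,1))$ is regularly varying with index $\alpha>1$, Dereich, Mailler and M\"orters \cite{DMM} obtained a Poisson limit for the largest families. These families do not account for the condensate, and the gamma wave is left open as their Conjecture~8.1. Mailler, M\"orters and Senkevich \cite{MMS} treated the largest families for lighter tails. They assume that the $j$-th family is founded at time $\lambda^{-1}\log j+O(1)$, which fails under \eqref{cond}.

We study the wave without assuming any regularity of $\mu$, and prove the following.
\begin{enumerate}
\item[(1)] Whatever centering and scaling are used, a non-degenerate limit shape of the condensate is normal, or gamma with shape parameter $\alpha\geq1$ (Theorem~\ref{thm:class}).
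\item[(2)] The gamma shape with parameter $\alpha$ occurs if and only if $\mu((1-\eps,1))$ is regularly varying at zero with index $\alpha$ (Theorem~\ref{thm:gamma}).
\item[(3)] The normal shape occurs for smooth tails of the type $\exp(-\eps^{-\varrho})$, for every $\varrho>0$ (Theorem~\ref{thm:normal}).
\end{enumerate}
Thus gamma universality holds precisely under regular variation, and there is exactly one other universality class. The sufficiency in (2) settles Conjecture~8.1 of \cite{DMM}. The shape parameter is $\alpha$, as in \cite{DM}, and not the value $1+\alpha$ stated in the arXiv version of the conjecture. Statement (3) gives a sufficient condition only; we do not determine the full domain of attraction of the normal wave.

Our resolvent set-up follows the work of Horst and Xu \cite{HX} on Hawkes processes. They express the intensity through a resolvent and a martingale, and transfer regular variation from the kernel to the resolvent. In our model the foundation times of the families form a self-exciting process. After discounting by $e^{-\gamma t}$ it is subcritical with branching ratio $m$. The total mass of the resolvent determines the size $\omega$ of the condensate, while the wave depends on its decay, which is the second-order term in \cite{HX}. Here the kernel is completely monotone, and this provides control of the resolvent for every $\mu$. We use it to show that a limit shape keeps its type under exponential tilting. That this property singles out the gamma and normal laws is known from Balkema, Kl\"uppelberg and Resnick \cite{BKR}.

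\medskip
{\it\textbf{Organization of this paper.}} Section~\ref{sec:pre} contains the construction of the process and the resolvent estimates. The possible shapes are classified in Section~\ref{sec:class}. Section~\ref{sec:gamma} characterizes the gamma wave. Section~\ref{sec:normal} establishes the normal wave and gives examples.

{\bf Notation.} We write $\ip{\nu}{f}=\int f\,d\nu$ and $e_u(y)=e^{-uy}$, and $*$ denotes convolution on $\mathbb R_+$. The classes of functions that vary regularly with index $\alpha$ at infinity and at zero are ${\rm RV}^\infty_\alpha$ and ${\rm RV}^{0+}_\alpha$. The symbols $O_P$ and $o_P$ refer to boundedness and convergence in probability. In almost sure statements, implied constants may be random. Finally, $G_\alpha$ is a random variable with density $z^{\alpha-1}e^{-z}/\Gamma(\alpha)$. Condition \eqref{cond} is assumed throughout.

\section{Preliminaries}\label{sec:pre}

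Let $\tau_j$, $F_j$ and $Z_j(t)$ be the foundation time, the fitness and the size of the $j$-th family. Let $M(t)$ and $N(t)$ be the numbers of families and of individuals, and let $(\mathscr F_t)$ be the natural filtration.

A family of fitness $F_j$ evolves as a family of unit fitness run at speed $F_j$. In particular, $Z_j(t)=X_j(F_j(t-\tau_j))$ for $t\geq\tau_j$, where $X_j$ is a Yule process of rate $\gamma$ independent of $F_j$. The life histories of the families are i.i.d., and $\tau_j$ is determined by the first $j-1$ of them. Let $W_j$, $\Wl_j$ and $\Wu_j$ be the limit, the infimum and the supremum of the martingale $e^{-\gamma u}X_j(u)$. Then $W_j$ is standard exponential, $\Wl_j>0$, and $\Wu_j$ has all moments.

We work with the \textit{deficits} $Y_j:=\gamma(1-F_j)$. Their law is denoted by $U$, and $U(y):=U((0,y])$. An individual of deficit $y$ founds families at rate $b(y):=\beta(1-y/\gamma)$. Since $m=\ip{U}{b/y}$, we have
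\begin{equation}\label{Uo}
\ip{U}{1/y}=m/\beta+1/\gamma<\infty,\qquad\text{and hence}\qquad U(y)=o(y)\quad\text{as }y\to0 .
\end{equation}
Define
\[
\nu_t:=e^{-\gamma t}\sum_{j\leq M(t)}Z_j(t)\,\delta_{Y_j},\qquad A(t):=e^{-\gamma t}N(t),\qquad \Xi_t:=\frac{\nu_t}{A(t)},\qquad \xi_j:=e^{-\gamma\tau_j}.
\]

\begin{definition}[Wave shape]\label{def:wave}
A non-degenerate probability measure $Q$ on $\mathbb R$ is a {\rm wave shape} if there are deterministic $c_t\to0$ and $0<w_t\to0$ such that, at every continuity point $z$ of $Q$,
\[
\Xi_t\big((-\infty,c_t+w_tz]\big)\to\omega\,Q\big((-\infty,z]\big)\qquad\text{in probability as }t\to\infty .
\]
\end{definition}

Two laws have the same \textit{type} if one is the image of the other under an increasing affine map. We use the following known result.

\begin{proposition}[Theorem 2.1 and Remark 1 in \cite{DMM}]\label{prop:DMM}
Almost surely, $M(t)/N(t)\to\beta/(\beta+\gamma)$, $\ip{\Xi_t}{b}\to\beta\gamma/(\beta+\gamma)$, and
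\[
\Xi_t(dy)\to\omega\,\delta_0(dy)+\frac{\beta\gamma}{\beta+\gamma}\,\frac{U(dy)}{y}\qquad\text{weakly.}
\]
\end{proposition}

The counting process $M$ therefore has intensity $\Lambda(t)=e^{\gamma t}\ip{\nu_t}{b}\sim\gamma M(t)$. By the strong law for counting processes, $M(t)\sim\int_0^t\Lambda(v)dv$, so the logarithmic derivative of this integral tends to $\gamma$. Consequently, almost surely and locally uniformly in $u$,
\begin{equation}\label{slow}
A(t+u)\sim A(t),\qquad A(t)=e^{o(t)},\qquad \gamma\tau_j\sim\log j,\qquad (\xi_j)\in{\rm RV}^\infty_{-1}.
\end{equation}

The \textit{kernel} $\phi(u):=\ip{U}{be_u}$ has integral $m$. Let $R=\phi+\phi*R$ be its \textit{resolvent}. Let $P_uf(y)$ be the mean of $\ip{\nu_u}{f}$ when the first individual has deficit $y$, and put $\rho_f(u):=\E\ip{\nu_u}{f}$. Separating the first family from the others gives
\begin{equation}\label{semi}
P_uf=e_uf+b\int_0^ue_v\,\rho_f(u-v)\,dv,\qquad \rho_f(u)=\ip{U}{e_uf}+\phi*\rho_f(u).
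\end{equation}
In particular $\rho_b=R$, and $\E\sum_j\xi_j=1+\int_0^\infty R=1/(1-m)$. For $\rho:=\rho_1=\E A$, \eqref{Uo} and \eqref{semi} yield
\begin{equation}\label{omega}
P_u1\leq1+\beta\int_0^\infty\rho(v)\,dv=\frac1\omega .
\end{equation}
The next lemma is the counterpart of the representation of the Hawkes intensity in \cite{BDHM,HX}.

\begin{lemma}[Martingale representation]
For bounded $f$ and $0\leq s\leq t$,
\begin{align}
\E\big|\ip{\nu_t}{f}-\ip{\nu_s}{P_{t-s}f}\big|^2&\leq C\|f\|_\infty^2e^{-\gamma s},\label{m1}\\
\E\Big|\ip{\nu_t}{f}-\ip{\nu_s}{e_{t-s}f}-\int_s^t\ip{\nu_v}{b}\ip{U}{e_{t-v}f}\,dv\Big|^2&\leq C\|f\|_\infty^2e^{-\gamma s}.\label{m2}
\end{align}
\end{lemma}
\begin{proof}
By the branching property, $\ip{\nu_v}{P_{t-v}f}$ is a martingale in $v\in[0,t]$. Since $Z_j$ jumps at rate $(\gamma-Y_j)Z_j$, the process $\ip{\nu_v}{e_{t-v}f}$ has drift $\ip{\nu_v}{b}\ip{U}{e_{t-v}f}$, which comes from new families. Both expressions are thus increments of martingales of finite variation. By \eqref{omega}, a jump at time $v$ is at most $C\|f\|_\infty e^{-\gamma v}$, and jumps occur at mean rate at most $\E N(v)\leq e^{\gamma v}/\omega$. Summing the squared jumps gives the claim.
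\end{proof}

The following estimate holds for every $\mu$. It takes the place of regular variation in Section~\ref{sec:class}.

\begin{lemma}[Maximum principle]\label{lem:max}
For each $K>1$ there is a constant $C$ such that, almost surely for all large $t$,
\[
e^{cv}A(v)\leq C\big(e^{ct}A(t)+e^{ct'}A(t')\big)\qquad\text{whenever } t\leq v\leq t'\leq Kt\text{ and }|c|\leq1 .
\]
\end{lemma}
\begin{proof}
The Laplace transform $\hat\phi(z)=\ip{U}{b/(z+y)}$ is analytic off $(-\infty,0]$, maps the upper half-plane into the lower one, and satisfies $0<\hat\phi\leq m<1$ on $(0,\infty)$. Hence $\hat R=\hat\phi/(1-\hat\phi)$ has the first two properties as well, is positive and decreasing on $(0,\infty)$, and vanishes at infinity. Such a function is a Stieltjes function \cite[Corollary~7.4]{SSV}. So $R$ is completely monotone, and in particular log-convex.

By \eqref{slow} it suffices to treat integer $t,v,t'$. Put $s=t/2$ and $g(u)=\ip{\nu_s}{be_u}$. By \eqref{semi},
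\[
\ip{\nu_s}{P_ub}=g(u)+u\,k(u),\qquad k(u):=\int_0^1R(\theta u)\,g((1-\theta)u)\,d\theta .
\]
Products and mixtures of log-convex functions are log-convex. Hence $e^{cu}g(u)$ and $e^{cu}k(u)$ are convex, and their maxima over $[t-s,t'-s]$ are attained at the endpoints. On this interval $u$ varies by a factor of at most $2K$. This proves the inequality with $\ip{\nu_s}{P_{v-s}b}$ in place of $A(v)$.

By \eqref{m1} and the Borel--Cantelli lemma, $\ip{\nu_s}{P_{v-s}b}=\ip{\nu_v}{b}+O(e^{-\gamma t/8})$ for all integers $v\in[t,Kt]$. Finally, $\ip{\nu_v}{b}\sim\frac{\beta\gamma}{\beta+\gamma}A(v)=e^{o(t)}$.
\end{proof}

Since $0$ lies in the support of $U$, the function $h:=-\phi'/\phi$ decreases to $0$, and $\phi(u)\sim\beta\ip{U}{e_u}$. The last lemma of this section is a standard subexponential bound; compare \cite{CNW,Pi}.

\begin{lemma}\label{lem:res}
Suppose that $\phi(u-v)\leq D(v)\phi(u)$ for $0\leq v\leq u/2$, where $D\phi$ is integrable. Then $\rho\leq C\phi$.
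\end{lemma}
\begin{proof}
Dominated convergence gives $\phi*\phi\sim2m\phi$. Hence $\int_K^u\phi(v)\phi(u-v)dv\sim(m+\int_K^\infty\phi)\,\phi(u)$. Fix $K$ and $m'$ with $m+\int_K^\infty\phi<m'<1$, and let $B(u)=\sup_{v\leq u}\rho(v)/\phi(v)<\infty$. By \eqref{semi}, $\rho(u)\leq(C+m'B(u))\phi(u)$ for large $u$. Thus $B\leq C'+m'B$, and $B$ is bounded.
\end{proof}

\section{Classification of condensation waves}\label{sec:class}

In this section we identify the laws that can occur in Definition~\ref{def:wave}.

\begin{theorem}[Classification theorem]\label{thm:class}
Every wave shape is normal or has the type of $G_\alpha$ for some $\alpha\geq1$. If it is the law of $G_\alpha$, then $tc_t\to0$ and $tw_t\to1$.
\end{theorem}

Fix a wave shape $Q$ and a random variable $V$ with law $Q$. Put
\[
d(t,t'):=|c_{t'}-c_t|/w_t+|\log(w_{t'}/w_t)| .
\]
Individuals never die, and $\E[N(t+u)\mid\mathscr F_t]\leq e^{2u}N(t)$. So $\E\|\Xi_{t+u}-\Xi_t\|\leq2(e^{2u}-1)$ in total variation. Apply the convergence of types theorem to the distribution functions $1\wedge\omega^{-1}\E\,\Xi_t((-\infty,\cdot\,])$. It shows that $d(t,t')\to0$ when $t\to\infty$ and $t'-t\to0$. Interpolating linearly between the times $\sqrt k$, $k\in\mathbb N$, we may therefore assume that \emph{$c$ and $w$ are continuous}.

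We first show that a wave cannot be narrower than $1/t$.

\begin{lemma}\label{lem:width}
We have $\liminf_{t\to\infty}tw_t>0$.
\end{lemma}
\begin{proof}
Let $I$ be a compact interval with right endpoint $y_+\leq\gamma/2$, $U(I)>0$ and $t|I|\leq1$. We claim that for Borel sets $B\subset I$,
\begin{equation}\label{neutral}
\big|\E\,\Xi_t(B)-U(B\mid I)\,\E\,\Xi_t(I)\big|\leq Ct|I| .
\end{equation}
Attach the life histories to the positions in the genealogical tree of families. Build a second process from the same data, with every deficit in $I$ replaced by $y_+$. This lowers each fitness by a factor of at most $1+\eps$, where $\eps=2|I|/\gamma$. So the birth time of each individual is multiplied by a factor in $[1,1+\eps]$. The original population at time $t$ therefore contains the second population at time $t$, and is contained in the second population at time $(1+\eps)t$.

Let $\Xi_t^\circ$ be the empirical law of the \emph{original} deficits in the second population at time $t$. Then $\E\|\Xi_t-\Xi^\circ_t\|\leq2(e^{2\eps t}-1)$. Given the second process and the set of modified families, their original deficits are i.i.d.\ with law $U(\cdot\mid I)$. Hence $\E\,\Xi^\circ_t(B)=U(B\mid I)\,\E\,\Xi^\circ_t(I)$, and \eqref{neutral} follows.

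Suppose now that $t_n\to\infty$ and $t_nw_{t_n}\to0$. By continuity, for large $n$ there is $t_n'<t_n$ with $d(t_n,t_n')=1$. Since $w_{t_n'}\leq ew_{t_n}\to0$, we have $t'_n\to\infty$. Along a subsequence,
\[
\big((c_{t_n'}-c_{t_n})/w_{t_n},\ w_{t_n'}/w_{t_n}\big)\to(p,\lambda)\neq(0,1).
\]
Apply \eqref{neutral} at the times $t_n$ and $t_n'$ with the same interval $I=c_{t_n}+w_{t_n}[-K,K]$. Here $K$ is large and $\pm K$ are not atoms of $V$ or of $p+\lambda V$. The laws of $V$ and $p+\lambda V$, conditioned on $[-K,K]$, are then both the limit of the rescaled laws $U(\cdot\mid I)$. Letting $K\to\infty$ shows that $V$ and $p+\lambda V$ have the same law. This is impossible, as $Q$ is non-degenerate.
\end{proof}

Call a sequence $t_n\to\infty$ \textit{sparse} if $U(c_{t_n}+w_{t_n}[-K,K])=o(w_{t_n})$ for every $K$. Along such a sequence, new families do not affect the wave on its own time scale $1/w_{t_n}$. Write $Q_u$ for the probability measure proportional to $e^{-uz}Q(dz)$, when it exists.

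\begin{lemma}[Tilting]\label{lem:tilt}
Let $(t_n)$ be sparse, let $t_n'\geq t_n$, and suppose that
\begin{equation}\label{upl}
\Big((t_n'-t_n)w_{t_n},\ \frac{c_{t_n'}-c_{t_n}}{w_{t_n}},\ \frac{w_{t_n'}}{w_{t_n}}\Big)\to(u,p,\lambda)\in[0,\infty)\times\mathbb R\times(0,\infty).
\end{equation}
Then $Q_u$ exists and is the law of $p+\lambda V$.
\end{lemma}
\begin{proof}
Write $t,t',c,w$ for $t_n,t_n',c_{t_n},w_{t_n}$. Lemma~\ref{lem:width} gives $t'=O(t)$. Put $B=e^{ct}A(t)$ and $B'=e^{ct'}A(t')$. Let $f$ be continuous with support in $[-K,K]$. Apply \eqref{m2} on $[t,t']$ to $f((y-c)/w)$, and multiply by $e^{ct'}$.

The martingale term is $O_P(e^{-\gamma t/2+o(t)})=o_P(B)$. By Lemma~\ref{lem:max} and sparseness, the integral term is at most
\[
C(t'-t)\,U(c+w[-K,K])\,(B+B')=o(B+B').
\]
Using Definition~\ref{def:wave} at both times, we obtain
\[
B'\,\E f(p+\lambda V)=B\,\E\big[e^{-uV}f(V)\big]+o_P(B+B').
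\]
Choosing one $f$ for which both expectations are positive shows that $B'/B$ converges in probability to a positive constant. The assertion follows by letting $f$ vary.
\end{proof}

For a sparse sequence and $r>0$, let $t'_n$ be the first time after $t_n$ at which
\begin{equation}\label{exit}
\max\{(t'_n-t_n)w_{t_n},\ d(t_n,t'_n)\}=r .
\end{equation}
Then \eqref{upl} holds along a subsequence, \emph{with $u\in(0,r]$}. Indeed, if $u=0$ then Lemma~\ref{lem:tilt} gives $(p,\lambda)=(0,1)$, contrary to \eqref{exit}. The next lemma supplies sparse sequences.

\begin{lemma}\label{lem:good}
If $0<\delta_n\to0$, there are points $g_n\in(0,\delta_n)$ such that every sequence $t_n\to\infty$ with $c_{t_n}-g_n=O(w_{t_n})$ is sparse.
\end{lemma}
\begin{proof}
Apply the Hardy--Littlewood maximal inequality to the restriction of $U$ to $(0,2\delta_n]$. It gives a point $g_n\in(0,\delta_n)$ with
\[
\sup_{0<r\leq\delta_n}U([g_n-r,g_n+r])/r\leq CU(2\delta_n)/\delta_n .
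\]
For $r>\delta_n$ we have $U([g_n-r,g_n+r])\leq U(2r)$. By \eqref{Uo}, it follows that $U([g_n-r_n,g_n+r_n])=o(r_n)$ for every positive sequence $r_n\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
{\bf Step 1.} {\sl The possible types.} After a shift we may assume $Q((-\infty,0))>0$. Deficits are positive, so $c_t>0$ for large $t$. Take $g_n$ from Lemma~\ref{lem:good} and $t_n\to\infty$ with $c_{t_n}=g_n$. This sequence is sparse. By \eqref{exit}, the set
\[
\mathcal S:=\{u>0:\ Q_u\text{ exists and has the type of }Q\}
\]
contains arbitrarily small numbers. Fix $u_0<u_1$ in $\mathcal S$, and let $Q_{u_0}$ be the law of $p+\lambda V$. Then $u_0+u/\lambda\in\mathcal S$ for every $u\in\mathcal S$, so $\mathcal S$ accumulates at $u_0$.

The function $\ell(u)=\log\E e^{-uV}$ is analytic on $(0,u_1)$, with $\ell''>0$. The skewness of $Q_u$ equals $2\big((\ell'')^{-1/2}\big)'(u)$. It takes a single value on $\mathcal S\cap(0,u_1)$, so it is constant. Thus $\ell''$ is either constant or of the form $\alpha/(u-u_*)^2$ with $\alpha>0$. It follows that $Q_{u_0}$, and hence $Q$, is normal or has the type of $G_\alpha$ or of $-G_\alpha$.

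{\bf Step 2.} {\sl Exclusion of $-G_\alpha$.} Let $V=-G_\alpha$. In Lemma~\ref{lem:tilt} we then have $u<1$, $p=0$ and $\lambda=1/(1-u)$. With $g_n$ as above, put
\[
\zeta_n(t):=(g_n-c_t)/w_t .
\]
This continuous function vanishes at a time that tends to infinity with $n$, and $\zeta_n(t)\to\infty$ as $t\to\infty$. Let $t_n$ be the last time at which $\zeta_n=1$. The sequence $(t_n)$ is sparse. For $t_n'$ as in \eqref{exit} we have $\zeta_n(t_n')>1$. But along a subsequence $\zeta_n(t_n')\to(1-p)/\lambda=1-u<1$, a contradiction.

{\bf Step 3.} {\sl The centering of a gamma wave.} Let $V=G_\alpha$, so that $p=0$ and $\lambda=1/(1+u)$ in Lemma~\ref{lem:tilt}. Deficits are positive and $Q$ charges every interval $(0,\eps)$, so $\liminf c_t/w_t\geq0$.

Suppose that $c_{s_n}\geq2\eps w_{s_n}$ for some $\eps>0$ and $s_n\to\infty$. Apply Lemma~\ref{lem:good} with $\delta_n=c_{s_n}/2$. Then $\zeta_n(s_n)\leq-\eps$. Let $t_n\geq s_n$ be the last time at which $\zeta_n=-\eps$. As in Step~2, $\zeta_n(t_n')>-\eps$, whereas $\zeta_n(t_n')\to-\eps(1+u)$ along a subsequence. This contradiction proves $c_t=o(w_t)$.

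{\bf Step 4.} {\sl The width of a gamma wave.} We may now take $c_t=0$. By \eqref{Uo}, every sequence $t_n\to\infty$ is then sparse. For large $t$ we have $d(t,t')<1$ whenever $0\leq t'-t\leq1/w_t$. Otherwise, continuity and Lemma~\ref{lem:tilt} would give $\log(1+u)=1$ for some $u\leq1$. Hence Lemma~\ref{lem:tilt}, applied along subsequences, shows that $\sigma(t):=1/w_t$ satisfies
\[
\sigma(t+u\sigma(t))=(1+u+o(1))\,\sigma(t)\qquad\text{uniformly in }u\in[0,1].
\]
Along the sequence $t_{k+1}=t_k+\sigma(t_k)$ this reads $\sigma(t_{k+1})-\sigma(t_k)\sim t_{k+1}-t_k$. So $\sigma(t_k)\sim t_k$, and $\sigma(t)\sim t$ by uniformity.

It remains to show that $\alpha\geq1$. The necessity part of Theorem~\ref{thm:gamma} below, whose proof uses only $\alpha>0$, gives $U\in{\rm RV}^{0+}_\alpha$. Now \eqref{Uo} forces $\alpha\geq1$.
\end{proof}

\section{Tauberian theorem for the gamma wave}\label{sec:gamma}

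We next show that regular variation of the fitness law can be recovered from the wave, and that it is also sufficient.

\begin{theorem}[Gamma wave]\label{thm:gamma}
For $\alpha>0$, the law of $G_\alpha$ is a wave shape if and only if $U\in{\rm RV}^{0+}_\alpha$. In this case, for every $x>0$,
\begin{equation}\label{gw}
\Xi_t\big((0,x/t]\big)\to\frac{\omega}{\Gamma(\alpha)}\int_0^xz^{\alpha-1}e^{-z}dz\qquad\text{in probability.}
\end{equation}
\end{theorem}

Almost surely $(\xi_j)$ is summable and regularly varying with index $-1$. So Proposition~\ref{prop:A1} applies to it and to $S(n):=\sum_{j\geq n}\xi_j$. Both directions rest on the following law of large numbers, which holds for every $\mu$.

\begin{lemma}\label{lem:lln}
Let $x>0$ and $n=n_x(t):=\lceil1/U(x/t)\rceil$. For deterministic functions $0\leq f_t\leq C\one_{(0,x/t]}$,
\[
\ip{\nu_t}{f_t}=\sum_{j\geq n,\ \tau_j\leq t}\xi_j\ip{U}{e_{t-\tau_j}f_t}+O_P(\xi_n).
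\]
\end{lemma}
\begin{proof}
We have $e^{-\gamma t}Z_j(t)\leq\xi_j\Wu_j$. By Proposition~\ref{prop:A1}, the families $j<n$ contribute at most
\[
O(\xi_n)\sum_{j\leq n}(n/j)^2\,\Wu_j\one_{\{Y_j\leq x/t\}} .
\]
The cube root of this sum has mean at most $CU(x/t)\sum_{j\leq n}(n/j)^{2/3}=O(1)$.

For $j\geq n$ we reveal the life histories in order of foundation, as in \cite{Ne}. Given the first $j-1$ histories, the contribution of family $j$ has mean $\one_{\{\tau_j\leq t\}}\xi_j\ip{U}{e_{t-\tau_j}f_t}$ and variance at most $C\xi_j^2U(x/t)$. The centred contributions, divided by $\xi_n$, are martingale differences. Their conditional variances sum to at most $CU(x/t)\xi_n^{-2}\sum_{j\geq n}\xi_j^2$, which is almost surely $O(1)$. By Lenglart's inequality their sum is $O_P(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gamma}]
{\bf Necessity.} By Steps 3 and 4 of the previous proof, \eqref{gw} holds. Fix $\eps\in(0,1)$. From \eqref{m1} and $P_u1\geq e_u$ we get
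\[
A(t)\geq\big(e^{-1}\,\Xi_{\eps t}((0,1/t])-o_P(1)\big)A(\eps t).
\]
So $A(\eps t)=O_P(A(t))$. Integration by parts and Lemma~\ref{lem:max} give
\begin{equation}\label{late}
\sum_{\eps t<\tau_j\leq t}\xi_j\leq(1+\gamma t)\sup_{\eps t\leq v\leq t}A(v)=O_P(tA(t)).
\end{equation}

By \eqref{gw}, a family of deficit at most $x/t$ exists at time $\eps t$ with probability tending to one. The mean number of such families is at most $e^{\gamma\eps t}U(x/t)/\omega$. As this holds for every $\eps$, we have $\log n_x=o(t)$. Hence, for each $K$, eventually $\tau_{Kn_x}\leq\eps t$. By Proposition~\ref{prop:A1},
\[
n_x\xi_{n_x}=o(\Sigma_x),\qquad\text{where }\Sigma_x:=\sum_{j\geq n_x,\ \tau_j\leq\eps t}\xi_j .
\]

Apply Lemma~\ref{lem:lln} to $f_t(y)=e^{ty}\one_{(0,x/t]}(y)$. By \eqref{gw}, $\ip{\nu_t}{f_t}/A(t)\to\omega x^\alpha/\Gamma(1+\alpha)$ in probability. The terms with $\tau_j>\eps t$ are $o_P(A(t))$, by \eqref{late} and \eqref{Uo}. The other terms sum to a number between $U(x/t)\Sigma_x$ and $e^{\eps x}U(x/t)\Sigma_x$. Hence for $x>1$, with probability tending to one,
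\[
e^{-2\eps x}x^\alpha\leq\frac{U(x/t)\,\Sigma_x}{U(1/t)\,\Sigma_1}\leq e^{2\eps x}x^\alpha .
\]
Since $\Sigma_x\geq\Sigma_1$, the deterministic ratio $U(x/t)/U(1/t)$ is bounded, and so is $n_1/n_x$. Therefore $\Sigma_x-\Sigma_1=O(n_1\xi_{n_1})=o(\Sigma_1)$. Letting $\eps\to0$ gives $U(x/t)/U(1/t)\to x^\alpha$.

\smallskip
{\bf Sufficiency.} By Proposition~\ref{prop:A2}, $\phi(u)\sim\beta\Gamma(1+\alpha)U(1/u)$. So Lemma~\ref{lem:res} applies with a constant $D$. Splitting the integral in \eqref{semi} at $u/2$ yields
\begin{equation}\label{Pb}
P_u1(y)\leq C\Big(\frac{\phi(u)}y+e^{-uy/2}\Big),\qquad \int_u^\infty P_v1(y)\,dv\leq\frac Cy\Big(e^{-uy/2}+\int_{u/2}^\infty\rho\Big).
\end{equation}
Put $\mathcal I(s)=\int_s^\infty A(v)dv$. Integration by parts and Propositions~\ref{prop:DMM} and~\ref{prop:A1} give $\sum_{\tau_j>s}\xi_j\leq\gamma\mathcal I(s)$ and $S(k)\sim\frac{\beta\gamma}{\beta+\gamma}\mathcal I(\tau_k)$.

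An individual of deficit $y$ present at time $\tau_k$ starts a Yule process within its own family. It thereby contributes at least $\xi_k\Wl/y$ to $\mathcal I(\tau_k)$, where $\Wl$ is a copy of $\Wl_1$ independent of $\mathscr F_{\tau_k}$. By Markov's inequality, the individuals with $\Wl\geq\theta$ carry at least half of $\ip{\nu_{\tau_k}}{1/y}$, except with probability at most $2\PP(\Wl_1<\theta)$. Thus
\begin{equation}\label{pot}
\ip{\nu_{\tau_k}}{1/y}=O_P(S(k))\qquad\text{as }k\to\infty .
\end{equation}

Let $n=n_1(t)$, so that $\tau_n=O(\log t)$. Fix $\eps,\delta\in(0,1)$ and $K>0$, and let $k=\lceil\delta n\rceil$. With probability at least $1-\delta K^\alpha-o(1)$, we have $\tau_k\leq\eps t/2$ and the first $k$ families have deficits above $K/t$. On this event, \eqref{Pb} gives
\[
\E[\mathcal I(\eps t)\mid\mathscr F_{\tau_k}]\leq C\big(e^{-\eps K/4}+o(1)\big)\ip{\nu_{\tau_k}}{1/y}.
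\]
Use \eqref{pot} and $S(k)\sim S(n)$, and choose first $K$ large and then $\delta$ small. We obtain $\sum_{\tau_j>\eps t}\xi_j=o_P(S(n))$ for every $\eps$. Since $S(n_x)\sim S(n)$ and $n_x\xi_{n_x}=o(S(n))$, Lemma~\ref{lem:lln} now gives
\begin{equation}\label{win}
\frac{\nu_t((0,x/t])}{S(n)U(1/t)}\to\int_0^x\alpha z^{\alpha-1}e^{-z}dz\qquad\text{in probability.}
\end{equation}

It remains to show that this window carries the whole condensate. On $\{\tau_n\leq t/2\}$, \eqref{Pb} gives
\[
\E[A(t)\mid\mathscr F_{\tau_n}]\leq CU(1/t)\ip{\nu_{\tau_n}}{1/y}+C\sum_{j\leq n}\xi_j\Wu_je^{-tY_j/4}.
\]
The last sum is $O_P(\xi_n)$ by the cube root argument of Lemma~\ref{lem:lln}, because $n\ip{U}{e_{t/12}}=O(1)$. So $A(t)=O_P(S(n)U(1/t))$. Together with \eqref{win}, this implies $A(t/2)=O_P(A(t))$. Now \eqref{m2} with $s=t/2$ and Lemma~\ref{lem:max} yield
\[
\Xi_t\big((K/t,\delta]\big)\leq O_P(1)\big(e^{-K/2}+\ip{U}{y^{-1}\one_{(0,\delta]}}\big)+o_P(1),
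\]
where the factor $O_P(1)$ does not depend on $K$ or $\delta$. By Proposition~\ref{prop:DMM}, $\Xi_t((0,K/t])\to\omega$ in probability as $t\to\infty$ and then $K\to\infty$. Dividing \eqref{win} at $x$ by \eqref{win} at $K$ proves \eqref{gw}.
\end{proof}

\section{Higher-order approximation and the normal wave}\label{sec:normal}

In this section we show that the second alternative in Theorem~\ref{thm:class} occurs. Write $Y_j=q(E_j)$, where the $E_j$ are i.i.d.\ standard exponential and $q$ is non-increasing with $q(\infty)=0$. We assume the following.

\begin{condition}\label{cond:G}
The function $q$ is twice continuously differentiable near infinity, where $q''>0$, and $q''\in{\rm RV}^\infty_{-1-1/a}$ for some $a\in(0,1)$.
\end{condition}

For large $t$ define $r_t$ by $|q'(r_t)|=1/t$, and put
\[
\eta_t:=q(r_t),\qquad\psi(t):=r_t+t\eta_t=\min_r\{r+tq(r)\}.
\]
By Karamata's theorem, $r_t\in{\rm RV}^\infty_a$, $\eta_t\in{\rm RV}^\infty_{a-1}$ and $tq''(r_t)\sim1/(ar_t)$. Moreover $\psi'(t)=\eta_t$, $t\eta_t\sim a\psi(t)$ and $\psi''(t)=O(\eta_t/t)$.

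\begin{theorem}[Normal wave]\label{thm:normal}
Under Condition~\ref{cond:G}, the standard normal law is a wave shape, with $w_t=\sqrt{ar_t}/t$ and a deterministic centering $c_t\sim\eta_t$.
\end{theorem}

The families that form the wave are founded near time $r_t/\gamma$, in a window of length at least of order $\sqrt{r_t}$. We need their foundation times up to a common shift and an error $o(1)$. This local form of Assumption (A1) in \cite{MMS} will come from successive approximations of $\log N$.

\subsection{First-order approximation}

Since $\ip{U}{e_t}=\int_0^\infty e^{-r-tq(r)}dr$, we have $\log\phi(t)=-\psi(t)+O(\log t)$. The monotone density theorem gives $vh(v)\sim a\psi(v)$, so $\phi(v)e^{vh(v)}$ is integrable. Thus Lemma~\ref{lem:res} applies with $D(v)=e^{vh(v)}$, and $\rho\leq C\phi$. The function $\phi(v)e^{yv}$ increases on the half-line where $h(v)<y$. Hence \eqref{semi} gives, uniformly in $y$,
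\begin{equation}\label{PK}
P_u1(y)=e^{-uy}K(y,u)+O(u\phi(u)),\qquad K(y,u):=1+b(y)\int_0^u\rho(v)e^{yv}\one_{\{h(v)\geq y\}}dv .
\end{equation}
By \eqref{omega} and dominated convergence, $K$ is bounded and tends to $1/\omega$ as $y\to0$ and $u\to\infty$.

For integers $k,l\geq0$, define the \textit{block} $J_{k,l}=\{j:\lfloor\log j\rfloor=k,\ \lfloor E_j\rfloor=l\}$. By Markov's inequality and the Borel--Cantelli lemma, almost surely,
\begin{equation}\label{blocks}
\sum_{j\in J_{k,l}}\Wu_j=O\big((1+k+l)^3e^{k-l}\big),\qquad E_j\leq\log j+2\log\log j\quad\text{for large }j .
\end{equation}
Choose $\theta_0>0$ with $\PP(\Wl_1\geq\theta_0)>0$. Again by Borel--Cantelli, for all large $r$ some $j\leq r^3e^r$ has $E_j\geq r$ and $\Wl_j\geq\theta_0$. Therefore
\begin{equation}\label{lb}
N(t)\geq\theta_0\exp\big\{(\gamma-q(r))(t-\tau_{\lceil r^3e^r\rceil})\big\}\qquad\text{for large $r$ and }t\geq\tau_{\lceil r^3e^r\rceil}.
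\end{equation}
Taking $r=r_t$ and using \eqref{slow} gives $\log A(t)\geq-(1+o(1))\psi(t)$. This implies
\[
\gamma\tau_j=\log j-\log A(\tau_j)+O(1)\leq\log j+(\log j)^{a+o(1)} .
\]
Inserting this into \eqref{lb} gives the lower bound in
\begin{equation}\label{first}
-\psi(t)-t^{a^2+o(1)}\leq\log A(t)\leq-\psi(t)+O(\log t)\qquad\text{a.s.}
\end{equation}
The upper bound follows from $\E A=\rho\leq C\phi$, Borel--Cantelli at integer times, and \eqref{slow}.

Fix $a'\in(a,1)$. For $t\in[2^i,2^{i+1})$ put $s=s(t):=2^{ia'}$, and let
\[
N_s(v):=e^{\gamma v}\ip{\nu_s}{e_{v-s}}=\sum_{\tau_j\leq s}Z_j(s)e^{(\gamma-Y_j)(v-s)} .
\]

\begin{lemma}\label{lem:old}
Almost surely, $N_s(v)\sim\omega N(v)$ as $t\to\infty$, uniformly in $v\in[t/2,2t]$. For a sufficiently large constant $C_0$, the families with $Y_j>C_0\eta_t$ contribute $o(N(v))$ to $N_s(v)$.
\end{lemma}
\begin{proof}
By \eqref{m1} and Borel--Cantelli, $A(v)=\ip{\nu_s}{P_{v-s}1}+O(e^{-\gamma s/4})$ for all integers $v\in[2^{i-1},2^{i+2}]$. The error is $o(A(v))$, by \eqref{first} and $a'>a$. The remainder in \eqref{PK} contributes at most
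\[
\exp\{-\psi(v-s)-\psi(s)+O(\log t)\}.
\]
Here $\psi(v)-\psi(v-s)=O(s\eta_t)=o(\psi(s))$ and $\psi(s)=t^{aa'+o(1)}$. Since $aa'>a^2$, this contribution is $o(A(v))$ by \eqref{first}.

Deficits above $C_0\eta_t$ contribute at most $CA(s)e^{-C_0t\eta_t/3}$, which is $o(A(v))$ for large $C_0$. For the other deficits, $K\to1/\omega$ uniformly. This proves the lemma for integer $v$, and \eqref{slow} extends it to real $v$.
\end{proof}

Call a block \textit{relevant} if it contains a family with $\tau_j\leq s$ and $Y_j\leq C_0\eta_t$. By \eqref{slow} and \eqref{blocks}, there is a constant $C_1\geq2$ such that, for large $t$, every relevant block satisfies
\begin{equation}\label{rel}
r_t/C_1\leq l\leq3s,\qquad l-O(\log t)\leq k\leq2s .
\end{equation}

\subsection{Higher-order approximation}

Let $\mathscr L$ be the class of deterministic functions $L$, twice continuously differentiable near infinity, with
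\[
\gamma-L'(t)\sim\eta_t\qquad\text{and}\qquad L''(t)=O(\eta_t/t).
\]
For $L\in\mathscr L$ let $T:=L^{-1}$. Then $T(r)\sim r/\gamma$, $\gamma T'(r)-1\sim\eta_{r/\gamma}/\gamma$ and $T''(r)=o(1/r)$. Put
\[
H_t(r):=(\gamma-q(r))(t-T(r)).
\]
On $[r_t/C_1,3s]$ we have $H_t'(r)=(1+o(1))\,t|q'(r)|-1+o(1)$. On $[r_t/2,2r_t]$ we have
\[
H_t''=-q''\cdot(t-T)+2q'T'-(\gamma-q)T''\sim-tq'' .
\]
So $H_t$ is unimodal on $[r_t/C_1,3s]$, with a unique maximizer $r_t^*\sim r_t$, and
\begin{equation}\label{H2}
H_t''(r)\sim-1/(ar_t)\qquad\text{whenever }r\sim r_t .
\end{equation}
By the implicit function theorem, $r_t^*$ is continuously differentiable with derivative $O(r_t/t)$. The function $\widetilde L(t):=H_t(r^*_t)$ has derivative $\gamma-q(r_t^*)$, and hence second derivative $O(r_t/t^2)=O(\eta_t/t)$. Thus $\widetilde L\in\mathscr L$.

We also use the identity
\begin{equation}\label{Theta}
k-l+(\gamma-q(l))(t-T(k))=H_t(l)-\Theta(k,l),\qquad\Theta(k,l):=\int_l^k\big[(\gamma-q(l))T'(v)-1\big]dv .
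\end{equation}
In the range \eqref{rel} we have $v\leq3s$, so $q(l)=O(\eta_t)=o(\eta_{v/\gamma})$. There the integrand is $(1+o(1))\eta_{v/\gamma}/\gamma$, uniformly. In particular $\Theta(k,l)\geq-o(1)$ in this range.

\begin{proposition}[Growth of the population]\label{prop:growth}
For every $\delta>0$ there is $L\in\mathscr L$ with $\log N(t)=L(t)+O(t^\delta)$ almost surely.
\end{proposition}
\begin{proof}
By \eqref{first}, this holds for $L(t)=\gamma t-\psi(t)$ and any $\delta>a^2$. Suppose that it holds for some $L$ and some $\delta<1$. Since $\log N(\tau_j)=\log j+O(1)$, we have
\begin{equation}\label{tau1}
\tau_j=T(\log j)+O((\log j)^\delta).
\end{equation}
Taking $r=r_t^*$ in \eqref{lb} gives
\begin{equation}\label{lb2}
\log N(t)\geq H_t(r^*_t)-O(s^\delta).
\end{equation}
For a relevant block, $t(q(l)-q(l+1))=O(1)$. By \eqref{blocks}, \eqref{Theta} and \eqref{tau1}, its contribution to $N_s(t)$ is at most
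\begin{equation}\label{ub}
\exp\{H_t(l)-\Theta(k,l)+O(s^\delta)\}.
\end{equation}
There are $O(s^2)$ relevant blocks, so Lemma~\ref{lem:old} gives $\log N(t)\leq H_t(r_t^*)+O(s^\delta)$. Hence the statement holds for $\widetilde L$ and $a'\delta$. Finitely many iterations complete the proof.
\end{proof}

Fix $\kappa$ with $\max\{1/2,1-a\}<\kappa<1-a/2$. Then fix $\delta$ with
\begin{equation}\label{delta}
0<\delta<\min\{1-a,\ 1-a/2-\kappa,\ a(2\kappa-1),\ a(\kappa+a-1)\}.
\end{equation}
From now on $L$ is the function given by Proposition~\ref{prop:growth} for this $\delta$, and $r:=r_t^*$.

\begin{lemma}[Foundation times]\label{lem:flat}
Almost surely there are numbers $\Delta_t=O(r^\delta)$ such that
\[
\tau_j=T(\log j)+\Delta_t+o(1)\qquad\text{uniformly for }|\log j-r|\leq3r^\kappa .
\]
\end{lemma}
\begin{proof}
Let $\mathcal E=\log N-L$. The function $\Phi(v)=\log(N_s(v)/\omega)$ is convex. By Lemma~\ref{lem:old}, $\Phi-L=\mathcal E+o(1)=O(t^\delta)$ on $[t/2,2t]$. For $|v-t|\leq t/4$, the derivative $\Phi'(v)$ lies between the left and right difference quotients of $\Phi$ with step $u=t^{1-a/2}$. Hence
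\[
|\Phi'(v)-L'(v)|=O(u\eta_t/t+t^\delta/u)=O(t^{a/2-1+\delta})=o(t^{-\kappa}).
\]
It follows that $\mathcal E(v)-\mathcal E(t)\to0$ uniformly for $|v-t|\leq Ct^\kappa$, for every $C$.

We use this with $T(r)$ in place of $t$. By \eqref{tau1}, the indices in question satisfy $\tau_j=T(r)+O(r^\kappa)$. Therefore, by Proposition~\ref{prop:DMM},
\[
L(\tau_j)=\log j+\gamma\Delta_t+o(1),\qquad\text{where }\gamma\Delta_t:=\log\frac{\beta+\gamma}\beta-\mathcal E(T(r)).
\]
Now apply $T$, using $T'=1/\gamma+O(r^{a-1+o(1)})$ and $\delta<1-a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
{\bf Step 1.} {\sl Localization.} Let
\[
\mathcal J:=\{j:\ |E_j-r|\leq r^\kappa,\ \log j-E_j\leq r^\kappa\},
\]
and consider a relevant block that is not contained in $\mathcal J$. If $|l-r|\geq r^\kappa-1$, then \eqref{H2} and unimodality give $H_t(l)\leq H_t(r)-r^{2\kappa-1}/3$. Otherwise $k-l\geq r^\kappa-1$, and then $\Theta(k,l)\geq r^{\kappa+a-1-o(1)}$. By \eqref{delta}, both losses are of larger order than $s^\delta$. So \eqref{lb2} and \eqref{ub} show that the families outside $\mathcal J$ contribute $o(N(t))$ to $N_s(t)$. By \eqref{blocks}, for large $t$ every $j\in\mathcal J$ also satisfies $\log j-E_j\geq-3\log r$.

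{\bf Step 2.} {\sl Reduction to independent variables.} For $j\in\mathcal J$ and large $t$ we have $j\leq e^{2r}$ and $F_j(s-\tau_j)\geq s/4$. Doob's inequality gives
\[
\E\sup_{u\geq s/4}|e^{-\gamma u}X_j(u)-W_j|^2\leq Ce^{-\gamma s/4}.
\]
Since $r=o(s)$, with probability tending to one this supremum is below $e^{-4r}$, and $W_j\geq e^{-3r}$, for all $j\leq e^{2r}$. Also $Y_j\Delta_t\to0$ uniformly on $\mathcal J$. By Lemma~\ref{lem:flat} and \eqref{Theta}, the contribution of $j\in\mathcal J$ to $N_s(t)$ is therefore $(1+o_P(1))e^{-\gamma\Delta_t}\chi_j$, uniformly in $j$, where
\[
\chi_j:=W_j\exp\{(\gamma-q(E_j))(t-T(\log j))\}=W_j\,j^{-1}\exp\{E_j+H_t(E_j)-\Theta(\log j,E_j)\}.
\]
The pairs $(\chi_j,E_j)$ are independent.

{\bf Step 3.} {\sl Law of large numbers.} Put $\theta=\eta_{r/\gamma}/\gamma=r^{a-1+o(1)}$, so that $\theta r^\kappa\to\infty$ and $\theta\log r\to0$. For $|l-r|\leq r^\kappa$ and $|k-l|\leq r^\kappa$ we have $\Theta(k,l)=(1+o(1))\theta(k-l)$, uniformly. All integrals below are over $|l-r|\leq r^\kappa$.

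Let $g=g_t$ be deterministic with values in $[0,1]$. The sum of $\chi_jg(E_j)$ over those $j\in\mathcal J$ with $\log j\geq E_j$ has mean
\[
\int g(l)e^{H_t(l)}\sum_{0\leq\log j-l\leq r^\kappa}j^{-1}e^{-\Theta(\log j,l)}\,dl=\frac{1+o(1)}\theta\int g(l)e^{H_t(l)}dl .
\]
Its variance is at most $2\int e^{2H_t(l)}e^l\sum_{j\geq e^l}j^{-2}dl\leq C\int e^{2H_t(l)}dl$. The terms with $-3\log r\leq\log j-E_j<0$ have total mean $O(\log r)\int e^{H_t(l)}dl$.

By \eqref{H2}, $H_t(l)=H_t(r)-(1+o(1))(l-r)^2/(2ar)$ uniformly on the domain of integration. So the standard deviation and the last mean are both $o(\theta^{-1}\int e^{H_t})$. By Chebyshev's inequality, the law of $(r-E_j)/\sqrt{ar}$, weighted by $\chi_j$ over $j\in\mathcal J$, converges weakly in probability to the standard normal law.

{\bf Step 4.} {\sl Conclusion.} Put $c_t=q(r)$. Then $q(r-z\sqrt{ar})=c_t+(z+o(1))w_t$. Let $\mathcal N$ be the standard normal distribution function. Fix $z\in\mathbb R$ and $\eps>0$, and let $B_t=(-\infty,c_t+w_tz]$ and $B_t'=(c_t+w_tz,\eps]$. Lemma~\ref{lem:old} and Steps 1--3 give, in probability,
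\[
\frac{\ip{\nu_s}{e_{t-s}\one_{B_t}}}{A(t)}\to\omega\mathcal N(z),\qquad\frac{\ip{\nu_s}{e_{t-s}\one_{B'_t}}}{A(t)}\to\omega(1-\mathcal N(z)).
\]
Since $P_uf\geq e_uf$ for $f\geq0$, \eqref{m1} and \eqref{first} show that $\Xi_t(B_t)$ and $\Xi_t(B_t')$ are at least these limits, up to $o_P(1)$. Their sum is $\Xi_t((0,\eps])$. By Proposition~\ref{prop:DMM}, its upper limit is arbitrarily close to $\omega$ for small $\eps$. Hence $\Xi_t(B_t)\to\omega\mathcal N(z)$ in probability.
\end{proof}

\subsection{Examples}

Both shapes occur for the Bianconi--Barab\'asi tree, $\beta=\gamma=1$, and so does the absence of any shape.

\textit{Gamma wave.} Let $\mu((x,1))=(1-x)^\alpha$ with $\alpha>2$. Then $m=1/(\alpha-1)<1$, and \eqref{gw} holds.

\textit{Normal wave.} Let $\mu((x,1))=\exp\{1-(1-x)^{-\varrho}\}$, a family considered in \cite{MMS}. Here $m=\E(1+E_1)^{1/\varrho}-1$, so condensation occurs exactly for $\varrho>1$. We have $q(r)=(1+r)^{-1/\varrho}$, and Condition~\ref{cond:G} holds with $a=\varrho/(1+\varrho)$. The wave is normal, with
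\[
c_t\sim(\varrho/t)^{1/(1+\varrho)}\qquad\text{and}\qquad w_t\sim\sqrt a\,(t/\varrho)^{a/2}/t .
\]

\textit{No wave shape.} Let $U$ be carried by $\{2^{-k}:k\geq1\}$ and scaled copies of finitely many further points, with $m<1$. Then $U(3y/2)=U(y)$ for all small $y=2^{-k}$, so there is no gamma wave by Theorems~\ref{thm:class} and~\ref{thm:gamma}. A normal wave would require $c_t/w_t\to\infty$, since deficits are positive. Each window $c_t+w_t[-K,K]$ would then eventually contain at most one point of the support of $U$, which excludes a continuous limit. By Theorem~\ref{thm:class}, no wave shape exists.

\appendix
\section{Some facts on regular variation}

The following statements are consequences of the uniform convergence theorem and Karamata's theorems; see \cite[Sections 1.5--1.7 and 1.9]{BGT}.

\begin{proposition}\label{prop:A1}
Let $(\xi_j)$ be positive, summable and regularly varying with index $-1$, and let $S(n)=\sum_{j\geq n}\xi_j$. Then $S$ is slowly varying and, for every $K>1$,
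\[
\sum_{n\leq j\leq Kn}\xi_j\sim n\xi_n\log K,\qquad n\xi_n=o(S(n)),\qquad\sum_{j\geq n}\xi_j^2\sim n\xi_n^2,\qquad\max_{j\leq n}j^2\xi_j\sim n^2\xi_n .
\]
\end{proposition}

\begin{proposition}\label{prop:A2}
If $U\in{\rm RV}^{0+}_\alpha$ with $\alpha>0$, then $\ip{U}{e_t}\sim\Gamma(1+\alpha)U(1/t)$ as $t\to\infty$. If $f\in{\rm RV}^\infty_a$ with $a>0$ has a monotone derivative, then $tf'(t)\sim af(t)$.
\end{proposition}

\end{document}
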